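\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{rmk}[theorem]{Remark}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lax}{Lax}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\RMod}{\mathrm{RMod}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\CAlg}{\mathrm{CAlg}}
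\newcommand{\Grp}{\mathrm{Grp}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\TwSp}{\mathrm{TwSp}}
\newcommand{\Haunt}{\mathrm{Haunt}}
\newcommand{\PrL}{\mathrm{Pr}^{L}}
\newcommand{\PrSt}{\mathrm{Pr}^{L}_{\mathrm{St}}}
\newcommand{\Ass}{\mathrm{Ass}}
\newcommand{\RM}{\mathrm{RM}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\longto}{\longrightarrow}

\title{Twisted Spectra via the Universal Property of Thom Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Twisted spectra over a pointed connected space are naturally equivalent to modules over a Thom spectrum. We give a short proof of this theorem, in the natural form due to Hedenlund--Moulinos. We apply the universal property of Thom spectra to the operad of modules, and the theorem reduces to the fact that a group acting on a category fixes its terminal object. Naturality comes from the same adjunction. We also obtain the six operations on the total category of twisted spectra, by writing it as the sections of one local system of symmetric monoidal categories.
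\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Background and Aim}

A \emph{twist} on a space $B$ is a map $\sigma : B \to B\Pic(\bS)$, or equivalently a local system of $\infty$-categories with fiber $\Sp$. Its sections are the \emph{twisted spectra}, and they form an $\infty$-category $\TwSp(B,\sigma)$. Douglas~\cite{Dou} introduced these objects to accommodate Floer homotopy types, and Hedenlund--Moulinos~\cite{HM} developed their $\infty$-categorical theory.

The central structural theorem says that, for connected $B$, twisted spectra are modules over the Thom spectrum of $\Omega\sigma$. Douglas sketched this in \cite[Proposition 3.13]{Dou}. Carmeli--Cnossen--Ramzi--Yanovski proved it by means of categorical group algebras \cite[Section 7.1]{CCRY}. Hedenlund--Moulinos take that result as input and make it natural in $(B,\sigma)$. To do so they lift both the Thom spectrum and the endomorphism ring of a generator to algebras in a categorical group algebra, and compare the lifts by a uniqueness lemma for natural transformations. More recently, Hedenlund--Oldervoll~\cite{HO} proved a version in which the base is an $\infty$-category, by showing that the formation of spectrally enriched presheaves is a $2$-functor preserving oplax colimits.

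The aim of this paper is to prove the theorem, with its naturality, directly from the adjunction that defines the ring structure on a Thom spectrum.

\subsection*{Main Results}

Write $P=\Pic(\bS)$. Since $BP$ is connected, any twist on a connected space can be made into a pointed map.

\begin{mainthm}\label{thm:A}
For a pointed connected space $B$ and a pointed map $\sigma : B \to BP$, there is an equivalence
\[
\TwSp(B,\sigma) \simeq \Mod_{\Th(\Omega\sigma)} \,,
\]
natural on the $\infty$-category of pointed connected spaces over $BP$. For a morphism $f$ of that category, it identifies $f^*$, $f_!$ and $f_*$ with restriction, extension and coextension of scalars along $\Th(\Omega f)$.
\end{mainthm}

Here is the idea. Put $G=\Omega B$ and $\alpha=\Omega\sigma$. A twisted spectrum is a spectrum $X$ with coherent equivalences $X\otimes\alpha(g)\simeq X$, and the colimit over $g$ is an action $X\otimes\Th(\alpha)\to X$. Conversely, a $\Th(\alpha)$-module $N$ gives an action of $G$ on the slice $\Sp_{/N}$. This action fixes the terminal object $\id_N$, which makes $N$ a twisted spectrum.

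All coherences are handled by the adjunction for colimits of monoidal functors, as formulated by Antol\'in-Camarena--Barthel~\cite{ACB}, applied to the two-colored operad of modules. No endomorphism ring has to be identified. The proof uses no categorical group algebras, Morita theory, monadicity, enriched categories or tensor products of presentable categories.

\smallskip

The second principal result of \cite{HM} concerns the \emph{total category}
\[
\TwSp(A)=\colim_{\tau\in M_A}\TwSp(A,\tau)\in\PrSt \,, \qquad M_A=\Map(A,BP) \,.
\]
For $f:A\to B$, let $M_f:M_B\to M_A$ denote precomposition. The six-functor formalism of \cite{HM} consists of the following statements.

\begin{mainthm}\label{thm:B}
\leavevmode
\begin{enumerate}
\item The category $\TwSp(A)$ is closed symmetric monoidal.
\item Every $f:A\to B$ induces a symmetric monoidal functor $f^*:\TwSp(B)\to\TwSp(A)$, which has a right adjoint $f_*$.
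\item If $M_f$ is an equivalence, then $f^*$ has a left adjoint $f_!$, so that $f^!=f^*$. The canonical map $f_!(f^*Y\otimes X)\to Y\otimes f_!X$ is an equivalence.
\item Given a pullback square of spaces
\[
\begin{tikzcd}
A \arrow[r,"j"] \arrow[d,"i"'] & B \arrow[d,"f"] \\
C \arrow[r,"g"] & D
\end{tikzcd}
\]
in which $M_i$ and $M_f$ are equivalences, the canonical map $i_!j^*\to g^*f_!$ is an equivalence.
\end{enumerate}
\end{mainthm}

In \cite{HM}, the operations and formulas are established for fixed twists and then assembled. We instead take the colimit over twists first, at each point of $A$. Both formulas then say that a colimit-preserving functor preserves a colimit.

The three remaining theorems in the introduction of \cite{HM} concern the classification of haunts, functoriality and kernels, and bimodules. They follow by standard arguments, which we include in Section~\ref{sec:rest} for completeness.

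\begin{rmk}[Attribution]
The theorems above belong to the authors cited, and only the proofs are offered as new. Obtaining actions on Thom spectra from actions on spaces is classical, going back to the work of Lewis \cite[Chapter IX]{LMS}. The monoidal slice categories that we use are those of \cite{ACB}. A terminal object also disposes of coherences in \cite{HM}, in an argument credited to Ramzi and modeled on \cite[Proposition 7.8]{CCRY}; there it is the terminal algebra in a categorical group algebra.
\end{rmk}

\subsection*{Terminology and Notation}

\begin{itemize}
\item ``Category'' means $\infty$-category, ``group'' means grouplike $\bE_1$-space, and modules are right modules. We write $\cS$, $\Grp$ and $\Alg$ for the categories of spaces, groups and $\bE_1$-rings.
\item The space $BP$ is the component of $\Sp$ in the core of $\PrSt$, the category of presentable stable categories and left adjoints. It is an $\bE_\infty$-group under the tensor product, written additively. Thus $(\tau\boxtimes\sigma)(a,b)=\tau(a)\otimes\sigma(b)$ and $(-\tau)(a)=\Fun^L(\tau(a),\Sp)$.
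\item Loops are concatenated from left to right, and the loop $L\in P$ has monodromy $-\otimes L$. The opposite convention would exchange right and left modules.
\item For a local system of categories $F$ on $B$, we write $\Gamma(B,F)=\lim_B F$. In particular $\TwSp(B,\sigma)=\Gamma(B,\sigma)$, and $f^*$ is restriction of sections. The homotopy fiber of $f:A\to B$ over $b$ is $A_b$.
\end{itemize}

\section{Preliminaries}

This section recalls the general facts that we use. The first two subsections are the input to Theorem~\ref{thm:A}, and the third is the input to Theorem~\ref{thm:B}.

\subsection{Colimits of monoidal functors}

Let $\cO$ be an $\infty$-operad, possibly with several colors. Let $I$ be a small $\cO$-monoidal category, with structure map $p$. Let $\cD$ be an $\cO$-monoidal category that is cocomplete in each color and whose operations preserve colimits in each variable. Write $\Lax(I,\cD)$ for the category of lax $\cO$-monoidal functors.

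\begin{theorem}[{\cite[Theorem 2.8 and Corollary 2.11]{ACB}}]\label{thm:ACB}
The functor $p^*:\Alg_{\cO}(\cD)\to\Lax(I,\cD)$ has a left adjoint $p_!$. In each color, the unit $F\to p^*p_!F$ is a colimit cocone.
\end{theorem}

For an algebra $A$, the slice $\cD_{/A}$ is again $\cO$-monoidal, and by its definition $\Lax(I,\cD_{/A})\simeq\Lax(I,\cD)_{/p^*A}$; see \cite[Section 2.2.2]{HA} and the proof of \cite[Lemma 2.12]{ACB}. The adjunction therefore identifies the comma category of pairs $(F,\ p_!F\to A)$:
\begin{equation}\label{eq:UP}
(p_!\downarrow A)\simeq\Lax(I,\cD_{/A}) \,.
\end{equation}
The projection $\cD_{/A}\to\cD$ is $\cO$-monoidal and conservative, so a lift of $F$ is strong monoidal exactly when $F$ is.

We use two operads. For the associative operad $\Ass$ and a group map $\alpha:G\to P\subset\Sp$, the algebra $p_!\alpha$ is the Thom spectrum $\Th(\alpha)$ with its usual ring structure \cite[Theorem 3.5]{ACB}.

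The second is the operad $\RM$ of right modules \cite[Section 4.2.1]{HA}. An $\RM$-monoidal category is a pair $(\cC,\cM)$, where $\cC$ is a monoidal category acting on $\cM$ from the right. An algebra in it is a pair $(R,N)$ of an algebra in $\cC$ and an $R$-module in $\cM$. Restriction along $\Ass\subset\RM$ forgets the second entry. It commutes with $p^*$ and with slices. It also commutes with $p_!$, since $p_!$ is computed one color at a time. Hence it is compatible with~\eqref{eq:UP}.

\subsection{Equivariant functors}

A group $G$ acting on a point is an $\RM$-monoidal category $(G,*)$.

\begin{definition}
Let $(\cC,\cM)$ be $\RM$-monoidal and let $\alpha:G\to\cC$ be a strong monoidal functor from a group. We write $\cM^{\alpha}$ for the fiber over $\alpha$ of the forgetful functor between categories of strong monoidal functors
\[
\Fun^{\otimes}\bigl((G,*),(\cC,\cM)\bigr)\longto\Fun^{\otimes}(G,\cC) \,.
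\]
\end{definition}

This is the category of $G$-equivariant functors $*\to\cM$. The next lemma is the usual description of homotopy fixed points as sections.

\begin{lemma}\label{lem:fixed}
Naturally in $\alpha$, the category $\cM^\alpha$ is the category of sections of the local system on $BG$ with fiber $\cM$ and monodromy $-\otimes\alpha(g)$. The functor $\cM^\alpha\to\cM$ is evaluation at the base point.
\end{lemma}

\begin{proof}
The functor $\alpha$ lands in the group $H$ of invertible objects of $\cC$. Actions and their morphisms are encoded by bar constructions \cite[Section 4.2.2]{HA}. So an object of $\cM^\alpha$ is a lift of the simplicial map $G^\bullet\to H^\bullet$ to $\cM\times H^\bullet$. Since $H$ acts by equivalences, descent shows that $\cM\times H^\bullet\to H^\bullet$ is pulled back from a fibration $E\to|H^\bullet|=BH$. This fibration is the local system defined by the action. The lifts in question are thus the lifts of $|G^\bullet|=BG\to BH$ to $E$, naturally in $\alpha$. This identifies the spaces of objects. The same argument for $\Fun(K,\cM)$ identifies the spaces of functors from $K$, naturally in the category $K$, and the Yoneda lemma concludes.
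\end{proof}

\subsection{Parametrized categories}

Suppose that a map of local systems of categories has a left or right adjoint at each point. These adjoints commute with the transition functors, which are equivalences. So the adjunction passes to sections, where it is computed pointwise \cite[Corollary 4.7.4.18]{HA}.

\begin{lemma}\label{lem:sections}
Let $F:B\to\PrL$ be a local system and let $f:A\to B$ be a map of spaces.
\begin{enumerate}
\item The restriction $f^*:\Gamma(B,F)\to\Gamma(A,f^*F)$ has a left adjoint $f_!$ and a right adjoint $f_*$. A map $X\to f^*Y$ exhibits $Y$ as $f_!X$ if and only if, for each $b$, the cocone $X|_{A_b}\to Y_b$ in $F(b)$ is a colimit.
\item The functors $b_!:F(b)\to\Gamma(B,F)$ exhibit $\Gamma(B,F)$ as $\colim_BF$ in $\PrL$, and $f_!$ is the map induced on colimits.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $A\simeq\colim_bA_b$, the functor $f^*$ is the limit over $b$ of the diagonal functors $F(b)\to\Fun(A_b,F(b))$. Their adjoints are the colimit and the limit, which proves (1). A colimit in $\PrL$ is the limit of the diagram of right adjoints \cite[Theorem 5.5.3.18]{HTT}. Here the right adjoints are the inverses of the transition functors, which proves (2); compare \cite[Example 4.3.11]{HL}.
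\end{proof}

\begin{proposition}\label{prop:monoidal}
The assignments $(B,\sigma)\mapsto\TwSp(B,\sigma)$ and $f\mapsto f_!$ form a symmetric monoidal functor $(\cS_{/BP},\boxtimes)\to\PrSt$.
\end{proposition}

\begin{proof}
The category $\cS_{/BP}$ is the free cocompletion of $BP$, and $\boxtimes$ is Day convolution \cite{Ram}. So the symmetric monoidal inclusion $BP\to\PrSt$ extends to a colimit-preserving symmetric monoidal functor on $\cS_{/BP}$ \cite[Section 4.8.1]{HA}. The extension sends $(B,\sigma)$ to $\colim_B\sigma$. Now use Lemma~\ref{lem:sections}(2).
\end{proof}

\section{Twisted Spectra and Thom Spectra}

We now prove Theorem~\ref{thm:A}. Looping identifies pointed connected spaces over $BP$ with $\Grp_{/P}$. For $\alpha=\Omega\sigma$, Lemma~\ref{lem:fixed} with $(\cC,\cM)=(\Sp,\Sp)$ gives a natural equivalence
\[
\TwSp(B,\sigma)\simeq\Sp^{\alpha} \,.
\]
It remains to compare $\Sp^\alpha$ with $\Mod_{\Th(\alpha)}$.

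\subsection{The equivalence}

\begin{construction}
Apply Theorem~\ref{thm:ACB} with $\cO=\RM$, $I=(G,*)$ and $\cD=(\Sp,\Sp)$. The functor $p_!$ sends $(\alpha,X)$ to $(\colim_G\alpha,\colim_*X)=(\Th(\alpha),X)$. On the fiber over $\alpha$ it gives a functor
\[
\Theta_\alpha:\Sp^\alpha\longto\Mod_{\Th(\alpha)}
\]
that does not change underlying spectra. It is conservative, because a map of sections over the connected space $BG$ is an equivalence as soon as it is one at the base point.
\end{construction}

\begin{proposition}\label{prop:equivalence}
The functor $\Theta_\alpha$ is an equivalence.
\end{proposition}

\begin{proof}
Put $R=\Th(\alpha)$. By~\eqref{eq:UP} for $\Ass$, the identity $p_!\alpha\to R$ corresponds to a strong monoidal lift $\tilde\alpha:G\to\Sp_{/R}$. Let $N$ be an $R$-module. By~\eqref{eq:UP} for $\RM$,
\[
\bigl(p_!\downarrow(R,N)\bigr)\simeq\Lax\bigl((G,*),(\Sp_{/R},\Sp_{/N})\bigr) \,.
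\]
Take the fibers over $(\alpha,\id_R)$ on the left and over $\tilde\alpha$ on the right, and restrict to strong functors. The result is an equivalence
\[
(\Theta_\alpha\downarrow N)\simeq(\Sp_{/N})^{\tilde\alpha} \,,
\]
under which the object of $\Sp_{/N}$ underlying $\Theta_\alpha X\to N$ is the underlying map of spectra $X\to N$.

By Lemma~\ref{lem:fixed}, the right side is the category of sections of a local system with fiber $\Sp_{/N}$. Equivalences preserve terminal objects, so it has a terminal object, whose value at the base point is $\id_N$. Thus, for every $N$, the category $(\Theta_\alpha\downarrow N)$ has a terminal object $\Theta_\alpha X\to N$, and this map is an equivalence.

In other words, $\Theta_\alpha$ has a right adjoint with invertible counit. Since $\Theta_\alpha$ is conservative, the triangle identity shows that the unit is invertible too.
\end{proof}

\subsection{Naturality}

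Let $\RMod$ be the category of pairs $(R,N)$ of an $\bE_1$-ring and a module. The projection $\RMod\to\Alg$ is the cartesian fibration classified by $R\mapsto\Mod_R$ and restriction of scalars. A morphism is cartesian exactly when it is an equivalence on the spectra underlying the modules \cite[Corollary 4.2.3.2]{HA}.

\begin{proposition}\label{prop:natural}
The functors $\Theta_\alpha$ form a natural transformation of functors $(\Grp_{/P})^{\op}\to\Cat_\infty$.
\end{proposition}

\begin{proof}
Let $\cL$ and $\cA$ be the cartesian fibrations over $\Grp$ classified by
\[
G\mapsto\Lax\bigl((G,*),(\Sp,\Sp)\bigr)\qquad\text{and}\qquad G\mapsto\Lax(G,\Sp) \,.
\]
Their fibers over the trivial group are $\RMod$ and $\Alg$. These are full subcategories, since the trivial group is terminal. A morphism from $(G,F)$ to an object $A$ of this fiber is a map $F\to p^*A$. Hence the inclusions have left adjoints $\cL\to\RMod$ and $\cA\to\Alg$, given on each fiber by $p_!$. They commute with forgetting the module, because $p_!$ does. The composite $\Grp_{/P}\to\cA\to\Alg$ is the Thom spectrum functor.

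Let $\cE\subset\Grp_{/P}\times_{\cA}\cL$ be the full subcategory of strong functors. It is the cartesian fibration over $\Grp_{/P}$ classified by $\alpha\mapsto\Sp^\alpha$. The two left adjoints give a commutative square
\[
\begin{tikzcd}
\cE \arrow[r] \arrow[d] & \RMod \arrow[d] \\
\Grp_{/P} \arrow[r,"\Th"] & \Alg
\end{tikzcd}
\]
that induces $\Theta_\alpha$ on fibers. A cartesian morphism of $\cE$ is restriction along a group map, so it is an equivalence on underlying spectra. The top functor does not change underlying spectra, so it preserves cartesian morphisms. Straightening gives the natural transformation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Lemma~\ref{lem:fixed} and Propositions~\ref{prop:equivalence} and~\ref{prop:natural} give the equivalence, naturally with respect to $f^*$ and restriction of scalars. Passing to left adjoints and to right adjoints gives the statements for $f_!$ and $f_*$.
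\end{proof}

\begin{rmk}
The argument uses no special property of spectra. For any pair $\cD=(\cC,\cM)$ as in Theorem~\ref{thm:ACB} and any strong monoidal functor $\alpha:G\to\cC$ from a group, it shows that $\cM^\alpha\simeq\RMod_{\colim\alpha}(\cM)$.
\end{rmk}

\section{The Total Category of Twisted Spectra}

This section proves Theorem~\ref{thm:B}, independently of the previous section.

\subsection{The total category as a category of sections}

For a pointed space $(A,a)$, evaluation $\ev_a:M_A\to BP$ is an $\bE_\infty$-map, and hence a commutative algebra in $\cS_{/BP}$. Proposition~\ref{prop:monoidal} therefore gives a functor
\[
\cT:\cS_*^{\op}\longto\CAlg(\PrSt) \,,\qquad \cT(A,a)=\colim_{\tau\in M_A}\tau(a) \,.
\]
Let $\cT_A$ be the local system $a\mapsto\cT(A,a)$ on $A$. Right Kan extension along the right fibration $\cS_*^{\op}\to\cS^{\op}$ is the limit over each fiber. So $A\mapsto\Gamma(A,\cT_A)$ is a functor $\cS^{\op}\to\CAlg(\PrSt)$. It sends $f:A\to B$ to the composite
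\begin{equation}\label{eq:pullback}
f^*:\Gamma(B,\cT_B)\longto\Gamma(A,f^*\cT_B)\longto\Gamma(A,\cT_A) \,,
\end{equation}
where the first functor is restriction and the second is induced by $M_f$.

\begin{proposition}\label{prop:total}
The coprojections $\tau(a)\to\cT(A,a)$ induce functors $\iota_\tau:\TwSp(A,\tau)\to\Gamma(A,\cT_A)$ that exhibit the target as $\TwSp(A)$.
\end{proposition}

\begin{proof}
The right adjoints of the $\iota_\tau$ are computed pointwise. By Lemma~\ref{lem:sections}(2), at $a$ they are the projections from $\cT(A,a)\simeq\lim_\tau\tau(a)$. Since $\lim_a\lim_\tau\simeq\lim_\tau\lim_a$, they form a limit cone. Hence the $\iota_\tau$ form a colimit cocone in $\PrL$.
\end{proof}

By the construction of $\cT$, there are equivalences
\[
\iota_\tau X\otimes\iota_\sigma Y\simeq\iota_{\tau+\sigma}(X\otimes Y)\qquad\text{and}\qquad f^*\iota_\sigma\simeq\iota_{f^*\sigma}f^* \,,
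\]
natural in the twists, where $X\otimes Y$ is the pointwise product of sections. Thus the tensor product and pullback just defined are those of \cite{HM}.

\subsection{The six operations}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We have exhibited $A\mapsto\TwSp(A)$ as a functor $\cS^{\op}\to\CAlg(\PrSt)$. Parts (1) and (2) follow by the adjoint functor theorem.

Suppose that $M_f$ is an equivalence. Then $f^*\cT_B\simeq\cT_A$, so~\eqref{eq:pullback} is just restriction of sections of $\cT_B$. Lemma~\ref{lem:sections}(1) provides $f_!$, and says that the unit $\eta:X\to f^*f_!X$ is a colimit cocone over each fiber of $f$.

The map in (3) is adjoint to $f^*Y\otimes\eta:f^*Y\otimes X\to f^*(Y\otimes f_!X)$. Over $A_b$, this is the image of the cocone $\eta|_{A_b}$ under the colimit-preserving functor $Y_b\otimes-$. It is therefore a colimit cocone, and Lemma~\ref{lem:sections}(1) gives (3).

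In the notation of (4), the map is adjoint to $j^*\eta:j^*X\to i^*g^*f_!X$. For $c\in C$, the map $j$ identifies $A_c$ with $B_{g(c)}$. By the functoriality of $\cT$, the cocone $j^*\eta|_{A_c}$ is the image of $\eta|_{B_{g(c)}}$ under the colimit-preserving functor $\cT(D,g(c))\to\cT(C,c)$. It is therefore a colimit cocone, and Lemma~\ref{lem:sections}(1) gives (4).
\end{proof}

\section{Haunts, Kernels and Bimodules}\label{sec:rest}

We finish with the other three theorems announced in \cite{HM}.

\subsection{Haunts}

On a topological space $B$, let $\cO_B$ be the sheaf $U\mapsto\Fun(\Sing(U),\Sp)$. A \emph{haunt} is a $\PrSt$-valued sheaf of $\cO_B$-modules that is locally equivalent to $\cO_B$. Let $\Haunt_B$ be the space of haunts.

\begin{theorem}
If $B$ is locally contractible, then $\Haunt_B\simeq\Map(\Sing(B),BP)$.
\end{theorem}

\begin{proof}
Sheaves of modules glue, so $U\mapsto\Haunt_U$ is a sheaf of spaces. The functor $\Sing$ takes covering sieves to colimits \cite[Proposition A.3.2]{HA}. Hence $U\mapsto\Map(\Sing(U),BP)$ is a sheaf, and each twist $\sigma$ gives a sheaf of modules $V\mapsto\Gamma(\Sing(V),\sigma)$. The latter is a haunt, because $\sigma$ is null near each point.

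We obtain a map of pointed sheaves $\Map(\Sing(-),BP)\to\Haunt_{(-)}$. Both are connected, since every section is locally equivalent to the base point. On loop objects the map is the equivalence
\[
\Map(\Sing(U),P)\simeq\Pic(\cO_B(U))\simeq\Aut_{\cO_U}(\cO_U) \,.
\]
Looping is conservative on pointed connected objects of an $\infty$-topos \cite[Lemma 7.2.2.11]{HTT}, so the map is an equivalence.
\end{proof}

\subsection{Kernels and bimodules}

\begin{theorem}\label{thm:kernels}
The functor $\TwSp:\cS_{/BP}\to\PrSt$ is symmetric monoidal, and there are adjunctions $f_!\dashv f^*\dashv f_*$. Moreover, there is an equivalence
\[
\TwSp(A\times B,-\tau\boxtimes\sigma)\simeq\Fun^L\bigl(\TwSp(A,\tau),\TwSp(B,\sigma)\bigr) \,,
\]
which sends $X$ to $\Phi_X=(p_B)_!(p_A^*(-)\otimes X)$, where $p_A$ and $p_B$ are the projections.
\end{theorem}

\begin{proof}
The first sentence is Proposition~\ref{prop:monoidal} and Lemma~\ref{lem:sections}. For the second,
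\[
\Fun^L\bigl(\colim_a\tau(a),\lim_b\sigma(b)\bigr)\simeq\lim_{(a,b)}\Fun^L(\tau(a),\sigma(b))\simeq\TwSp(A\times B,-\tau\boxtimes\sigma) \,.
\]
A functor $\Phi$ corresponds to the section $X_{a,b}=b^*\Phi a_!$. Mapping spaces of sections are limits of pointwise mapping spaces, so $Y\simeq\colim_aa_!Y_a$ naturally in $Y$. Hence $\Phi(Y)_b\simeq\colim_aX_{a,b}(Y_a)$, naturally in $Y$ and $b$. By Lemma~\ref{lem:sections}(1), this is $\Phi_X(Y)_b$.
\end{proof}

\begin{theorem}
For group maps $\alpha:G\to P$ and $\beta:H\to P$, there is an equivalence
\[
\TwSp(BG\times BH,-B\alpha\boxtimes B\beta)\simeq{}_{\Th(\alpha)}\mathrm{BiMod}_{\Th(\beta)} \,.
\]
If it sends $X$ to $M$, then Theorem~\ref{thm:A} identifies $\Phi_X$ with $-\otimes_{\Th(\alpha)}M$.
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:kernels} and~\ref{thm:A}, the assignment $X\mapsto\Phi_X$ identifies the left side with $\Fun^L(\Mod_{\Th(\alpha)},\Mod_{\Th(\beta)})$. The assignment $M\mapsto-\otimes_{\Th(\alpha)}M$ identifies the right side with the same category \cite[Proposition 7.1.2.4]{HA}.
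\end{proof}

\end{document}
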